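# Semi-invertible extensions of amalgamated free products, without KK-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manuilov and Thomsen proved two theorems on semi-invertibility of extensions: one for reduced C\*-algebras of amalgams of amenable groups, and one for full amalgamated free products of C\*-algebras. We give short proofs of both that use no K-theory, KK-theory or stable uniqueness theorems. The proofs also remove hypotheses. In the first theorem the KK-condition is unnecessary, and the amalgamated subgroup need not be finite.

## 1. Introduction

Throughout, $B$ is a separable stable C\*-algebra, $M=M(B)$, $Q=M/B$, and $q$ is the quotient map. Homomorphisms are \*-homomorphisms and need not be unital. An *extension* of a separable C\*-algebra $A$ is a homomorphism $\varphi:A\to Q$. Direct sums are formed using isometries in $M$, and unitary equivalence uses unitaries in $M$.

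An extension $\varphi$ is *split* if it lifts to a homomorphism $A\to M$. It is *asymptotically split* if there is an asymptotic homomorphism $\xi_t:A\to M$ with $q\xi_t=\varphi$ for all $t$. A *strong homotopy* is a pointwise norm-continuous path of extensions. We call $\varphi$ *invertible*, *semi-invertible*, or *strongly homotopy invertible* if some sum $\varphi\oplus\psi$ is, respectively, split, asymptotically split, or strongly homotopic to a split extension. "$\operatorname{Ext}(A,B)$ is a group" means that all extensions of $A$ are invertible.

The only property of an *absorbing* homomorphism $\beta:A\to M$ that we use is that $q\beta\oplus\chi$ is unitarily equivalent to $q\beta$ for every split extension $\chi$.

### Previous results

Thomsen [T1] proved that all extensions of $C_r^*(\mathbb F_n)$ by the compact operators are semi-invertible. Seebach and Thomsen [ST] extended this to free products of amenable groups and general $B$. The two main theorems of Manuilov and Thomsen [MT] are the following.

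**(a)** [MT, Theorem 2.3]. Let $G_1,G_2$ be countable amenable groups with a common *finite* subgroup $H$. Assume that the difference of the restriction maps
$$KK(C^*(G_1),B)\oplus KK(C^*(G_2),B)\to KK(C^*(H),B)$$
is rationally surjective. Then every extension of $C_r^*(G_1*_HG_2)$ is strongly homotopy invertible, with an inverse $\psi$ that is itself invertible.

**(b)** [MT, Theorem 3.3]. Let $A=A_1*_DA_2$ be separable. Assume that some homomorphism $\beta:A\to M$ is absorbing on $D$, and that $\operatorname{Ext}(D,B)$ and $\operatorname{Ext}(D,C_0([1,\infty),B))$ are groups. If all extensions of $A_1$ and $A_2$ are semi-invertible, so are all extensions of $A$.

The proofs in [MT] are the only ones I know. The proof of (a) uses the Haagerup property, Tu's theorem on K-amenability, a dual-algebra description of KK-theory, and two uniqueness theorems of Dadarlat and Eilers. The proof of (b) removes a KK-obstruction and then adapts the Lin–Dadarlat–Eilers argument with asymptotically inner automorphisms.

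### Results of this paper

**Theorem A.** *Let $G=G_1*_HG_2$, where $G_1,G_2$ are countable amenable groups and $H$ is any common subgroup. For every extension $\varphi$ of $C_r^*(G)$ there is an invertible extension $\psi$ such that $\varphi\oplus\psi$ is strongly homotopic to a split extension. In particular, $\varphi$ is semi-invertible.*

**Theorem B.** *Let $A=A_1*_DA_2$ be separable. Assume that $\operatorname{Ext}(D,B)$ is a group and that some homomorphism $\beta:A\to M$ is absorbing on $D$. Then an extension of $A$ is semi-invertible whenever its restrictions to $A_1$ and $A_2$ are.*

Theorem A contains (a). It confirms the suggestion in [MT, Remark 2.6] that the KK-condition might be unnecessary. Theorem B contains (b), drops the hypothesis on $C_0([1,\infty),B)$, and applies to one extension at a time. As in [MT], its hypotheses hold whenever $D$ is nuclear, by (F1) below and [T2, Lemma 2.2].

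The simplification comes from one change of approach. In [MT] an inverse is chosen first, and two lifts must then be made to agree on the amalgamated subalgebra. This is where the KK-obstruction arises. We only embed $\varphi$ as a summand of a suitable extension, and take the complement as its inverse. Two embeddings with orthogonal ranges can always be rotated into each other, so no obstruction appears.

### Standard facts used

**(F1)** An extension is invertible if and only if it has a completely positive contractive lift to $M$. Such a lift always exists when $A$ is nuclear. (Arveson, Kasparov, Choi–Effros; see [Bl, §§15.7–15.8].)

**(F2)** Call a homomorphism $\alpha$ from $\mathbb CG$ to a C\*-algebra *reduced* if it extends to $C_r^*(G)$. If one of $\alpha,\alpha'$ is reduced, so is $g\mapsto\alpha(g)\otimes\alpha'(g)$, in the minimal tensor product (Fell absorption). If $\Gamma\le G$ is amenable, then $C_r^*(\Gamma)$ is nuclear and the permutation representation on $\ell^2(G/\Gamma)$ is reduced. See [BO].

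**(F3)** For $G=G_1*_HG_2$, the graph with vertex set $G/G_1\sqcup G/G_2$, in which each $gH\in G/H$ is an edge joining $gG_1$ to $gG_2$, is a tree [Se].

**(F4)** Ideals have quasicentral approximate units. For infinite $H$ we also use the equivariant form: a separable C\*-algebra with an action of a countable group has an asymptotically invariant sequential approximate unit of positive contractions [Ka, Lemma 1.4].

### Credit for ideas

The homotopy on the tree comes from Cuntz [Cu] and Julg–Valette [JV]. The use of Fell absorption in the estimate (4) comes from [T1, ST]. Step 4 of Section 3 is modelled on Kasparov's technical theorem. Lemma 2 is an instance of Kirchberg's $\sigma$-ideal property. Lemma 3 is [MT1, Lemma 4.3], and our proof is a short version of Shulman's mapping cylinder argument [S1]. Infinite repeats of asymptotically split extensions, used in Lemma 5, are mentioned in the introduction of [MT]. A flip related to Lemma 4 appears in [S2].

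## 2. Summands

For homomorphisms $\varphi,\theta$ from $A$ to a unital C\*-algebra, write $\varphi\prec\theta$ if that algebra contains an isometry $v$ with $\theta(a)v=v\varphi(a)$ for all $a$. This relation is transitive, and $\varphi\prec\varphi\oplus\psi$. The following converse allows partial isometries.

**Lemma 1.** *Let $\varphi,\theta:A\to Q$ be extensions. Let $v\in Q$ be a partial isometry with $\theta(a)v=v\varphi(a)$ and $v^*v\varphi(a)=\varphi(a)$ for all $a$. Then $\psi=\theta-v\varphi v^*$ is an extension, and $\varphi\oplus\psi$ is unitarily equivalent to $\theta\oplus0$.*

*Proof.* The projection $vv^*$ commutes with $\theta(A)$, and $\psi=(1-vv^*)\theta$. Lift $v$ to a contraction $V\in M$. The unitary
$$U=\begin{pmatrix}V&(1-VV^*)^{1/2}\\(1-V^*V)^{1/2}&-V^*\end{pmatrix}$$
satisfies $q(U)\operatorname{diag}(\varphi,\psi)=\operatorname{diag}(\theta,0)\,q(U)$. ∎

## 3. Proof of Theorem A

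### Step 1. A rotation on the tree

Let $X=G/G_1\sqcup G/G_2$ be the vertex set of the tree. Its base vertices $o_1=G_1$ and $o_2=G_2$ are adjacent; put $o=o_1$. Let $\lambda$ be the permutation representation of $G$ on $\ell^2X$.

Let $p$ be the projection onto $\mathbb C(\delta_{o_1}-\delta_{o_2})$, and put $R_s=\exp(\pi i s p)$ for $0\le s\le1$. Since $R_s$ commutes with $\lambda(H)$, there is a unitary representation $\zeta_s$ of $G$ with
$$\zeta_s=\lambda\ \text{ on }G_1,\qquad \zeta_s=R_s\lambda R_s^*\ \text{ on }G_2 .$$
For each $g$, the matrix $k_s(g)=\zeta_s(g)-\lambda(g)$ has finitely many nonzero entries, is norm-continuous in $s$, and vanishes at $s=0$.

To identify $\zeta_1$, define bijections $J_j:X\to G/H\sqcup\{*\}$ for $j=1,2$. The map $J_j$ sends $o_j$ to $*$, and every other vertex to the first edge of its geodesic to $o_j$. Letting $G$ fix $*$, the map $J_j$ is $G_j$-equivariant. The two maps differ by the transposition of $o_1$ and $o_2$, which is $R_1$. Hence $J=J_1$ carries $\zeta_1$ to the permutation representation on $G/H\sqcup\{*\}$. Thus
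$$\zeta_1(g)=e_o+\lambda'(g),$$
where $e_o$ is the projection onto $\mathbb C\delta_o$, and $\lambda'$ is zero on $\delta_o$ and a copy of $\ell^2(G/H)$ on $\delta_o^\perp$. By (F2), both $\lambda$ and $\lambda'$ are reduced. Since $k_1(g)$ is a finite matrix, for each $g$ we have
$$J(gx)=gJ(x)\quad\text{for all but finitely many }x.\tag{1}$$

### Step 2. An intertwiner at each vertex

Let $\varphi:C_r^*(G)\to Q$ be an extension. By (F1) and (F2), its restriction to $C_r^*(G_j)$ is $\prec q\gamma_j$ for some homomorphism $\gamma_j:C_r^*(G_j)\to M$. Multiply the intertwining isometry on the right by $\varphi(1)$. It then still intertwines if we replace $\gamma_j(g)$ by the unitary $\gamma_j(g)+1-\gamma_j(1)$.

Induce these two unitary representations to $G$, and let $\gamma$ be the direct sum of the results. It acts on a countable sum of copies of the Hilbert module $B$, which is isomorphic to $B$ by stability. Its restriction to $G_j$ contains $\gamma_j$. We therefore have a unitary representation $\gamma:G\to M$ and elements $v_1,v_2\in Q$ with
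$$v_j^*v_j=\varphi(1),\qquad q\gamma(g)\,v_j=v_j\varphi(g)\quad(g\in G_j).$$
For $x=go_j$, the element $v_x=q\gamma(g)\,v_j\,\varphi(g)^*$ depends only on $x$. These elements satisfy
$$v_x^*v_x=\varphi(1),\qquad q\gamma(g)\,v_x=v_{gx}\,\varphi(g)\quad(g\in G,\ x\in X).\tag{2}$$

### Step 3. The strong homotopy

Let $K$ be the compact operators on $\ell^2X$, and regard $Q\otimes K=(M\otimes K)/(B\otimes K)$ as a subalgebra of $Q(B\otimes K)$. A multiplier $Z$ of $M\otimes K$ has two reductions: its class $q(Z)\in Q(B\otimes K)$, and its entrywise reduction $\bar Z\in M(Q\otimes K)$. They agree when $Z\in M\otimes K$. Consequently, for every $Z$, they multiply $Q\otimes K$ in the same way.

Put $\sigma=\gamma\otimes\lambda$, which is reduced by (F2). Put $v=\operatorname{diag}(v_x)\in M(Q\otimes K)$. Then (2) reads
$$v^*v=\varphi(1)\otimes1,\qquad \bar\sigma(g)\,v=v\,(\varphi(g)\otimes\lambda(g)).\tag{3}$$
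Define
$$\boxed{\ \theta_s(g)=q\sigma(g)+v\,\big(\varphi(g)\otimes k_s(g)\big)\,v^*\ }$$
The second term lies in $Q\otimes K$, so $\theta_s(g)\in Q(B\otimes K)$. Clearly $\theta_s(g)^*=\theta_s(g^{-1})$. Multiplicativity follows from (3) and the identity
$$k_s(gh)=\lambda(g)k_s(h)+k_s(g)\lambda(h)+k_s(g)k_s(h).$$
Since $\varphi$ is reduced, (F2) gives, for $a\in\mathbb CG$,
$$\|\theta_s(a)\|\le\|\sigma(a)\|+\|(\varphi\otimes\zeta_s)(a)\|+\|(\varphi\otimes\lambda)(a)\|\le3\|a\|_{C_r^*(G)}.\tag{4}$$
So $(\theta_s)$ is a strong homotopy of extensions of $C_r^*(G)$, starting at the split extension $q\sigma$.

Because $\zeta_1$ fixes $\delta_o$, equation (3) gives
$$\theta_1(g)(v_o\otimes e_o)=v_o\varphi(g)\otimes e_o.$$
Identify $B\otimes K$ with $B$ by $(b_{xy})\mapsto\sum S_xb_{xy}S_y^*$, where the $S_x\in M$ are isometries with $\sum S_xS_x^*=1$ strictly. Lemma 1 then applies to the partial isometry $q(S_o)v_o$. It shows that $\varphi\oplus\psi$ is unitarily equivalent to $\theta_1\oplus0$, where
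$$\psi(g)=q\sigma(g)+v\,\big(\varphi(g)\otimes(\lambda'(g)-\lambda(g))\big)\,v^*.\tag{5}$$
Hence $\varphi\oplus\psi$ is strongly homotopic to a split extension.

### Step 4. The extension $\psi$ is invertible

We construct a completely positive lift of $\psi$. Put $\sigma'=\gamma\otimes\lambda'$, which is reduced by (F2). For $x\ne o$ choose $g_x\in G$ with $J(x)=g_xH$, and put $g_o=1$. Then $x=g_xo_j$ for $x\in G/G_j$. Set $w_x=v_{g_xo_1}$ and $w=\operatorname{diag}(w_x)$. If $\lambda'(g)\delta_x=\delta_y$, then $g_y\in gg_xH$. So (2) gives
$$w^*w=\varphi(1)\otimes1,\qquad \bar\sigma'(g)\,w=w\,(\varphi(g)\otimes\lambda'(g)).\tag{6}$$

We claim that there is a contraction $T=\operatorname{diag}(T_x)$, with $T_x\in M$, such that
$$\bar T=wv^*,\qquad \sigma(g)T\sigma(g)^*-T\in M\otimes K\quad(g\in G).\tag{7}$$

*Finite $H$.* This is the only case needed for (a). The element $v_1v_j^*$ commutes with $q\gamma(H)$. Lift it to a contraction and average over $H$, obtaining a contractive lift $T^{(j)}$ that commutes with $\gamma(H)$. Put $T_x=\gamma(g_x)T^{(j)}\gamma(g_x)^*$ for $x\in G/G_j$. Then $q(T_x)=w_xv_x^*$ by (2). By (1), $\gamma(g)T_x\gamma(g)^*=T_{gx}$ for all but finitely many $x$. This proves (7).

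*Arbitrary $H$.* Let $\alpha_g=\operatorname{Ad}\sigma(g)$, acting on the diagonal matrices $\ell^\infty(X,M)$. Let $T^0$ be any diagonal contraction lifting $wv^*$. By (1) and (2), $\alpha_g(T^0)-T^0$ agrees, outside finitely many entries, with some $c_g\in\ell^\infty(X,B)$. Apply (F4) to the invariant C\*-algebra generated by the $c_g$, and take Cesàro means. This gives positive contractions $u^n\in\ell^\infty(X,B)$, $n\ge0$, such that for every $g$, in norm,
$$(1-u^n)c_g\to0,\qquad \alpha_g(u^n)-u^n\to0,\qquad u^{n+1}-u^n\to0 .$$
Choose a proper integer-valued length function $|\cdot|$ on the countable group $G$, and let $\ell(x)$ be the least length of an element of the coset $x$. Then $\ell$ is finite-to-one and $|\ell(gx)-\ell(x)|\le|g|$. Put $u_x=(u^{\ell(x)})_x$ and $u=\operatorname{diag}(u_x)$. Both $(1-u)c_g$ and $\alpha_g(u)-u$ lie in $c_0(X,B)$, so $T=(1-u)T^0$ satisfies (7).

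Given (7), put $N=(1-T^*T)^{1/2}$ and define a completely positive contraction on $C_r^*(G)$ by
$$L(a)=T^*\sigma'(a)T+N\sigma(a)N .$$
Modulo $M\otimes K$ we have $\sigma'(g)=\sigma(g)$, and this unitary commutes with $T$, hence also with $T^*$ and $N$. Thus $L(g)-\sigma(g)\in M\otimes K$, and its image under $q$ can be computed entrywise. Since $\bar N=1-vv^*$, equations (3) and (6) give
$$q\big(L(g)-\sigma(g)\big)=v(\varphi(g)\otimes\lambda'(g))v^*-v(\varphi(g)\otimes\lambda(g))v^* .$$
By (5), $qL=\psi$. So $\psi$ is invertible by (F1).

The last sentence of Theorem A follows from Lemma 3 below. ∎

## 4. Asymptotic splittings

Consider the C\*-algebras
$$\mathcal M=\frac{C_b([0,\infty),M)}{C_0([0,\infty),B)},\qquad \mathcal J=\frac{C_b([0,\infty),B)}{C_0([0,\infty),B)},\qquad \mathcal A=M+\mathcal J\subseteq\mathcal M .$$
All functions are norm-continuous, and $M$ is embedded as the constants. Then $\mathcal J$ is an ideal of $\mathcal M$, and $\mathcal A/\mathcal J=Q$. We denote this quotient map by $q$ as well.

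An extension is asymptotically split exactly when it lifts to a homomorphism $\xi:A\to\mathcal A$. We write $t\mapsto\xi_t(a)$ for a function representing $\xi(a)$.

**Lemma 2.** *For every separable C\*-subalgebra $C\subseteq\mathcal M$ there is a positive contraction $u\in\mathcal J$ that commutes with $C$ and satisfies $uc=c$ for all $c\in C\cap\mathcal J$.*

*Proof.* Choose functions $f_k$ and $b_k$ representing dense sequences in $C$ and $C\cap\mathcal J$. Their values on $[0,n+1]$, for $k\le n$, form a norm-compact set. By (F4) there is a positive contraction $u_n\in B$ with
$$\|[u_n,f_k(t)]\|<2^{-n},\qquad\|(1-u_n)b_k(t)\|<2^{-n}\qquad(k\le n,\ t\le n+1).$$
Let $u$ be the class of the piecewise linear function with value $u_n$ at $n$. ∎

**Lemma 3.** *If $(\theta_s)$ is a strong homotopy and $\theta_0$ is asymptotically split, then so is $\theta_1$.*

*Proof.* Let $\xi:A\to\mathcal A$ lift $\theta_0$. Choose a separable C\*-subalgebra $C\subseteq\mathcal A$ containing $\xi(A)$, such that $q(C)$ contains every $\theta_s(A)$. Take $u$ from Lemma 2. The homomorphism
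$$\kappa:C([0,1],C)\to\mathcal A,\qquad f\otimes c\mapsto f(1-u)\,c,$$
satisfies $q\kappa(F)=q(F(1))$ and vanishes on the ideal $C_0((0,1],C\cap\mathcal J)$.

For $a\in A$, lift the path $\theta_s(a)$ to some $F_a\in C([0,1],C)$. Adding a constant from $C\cap\mathcal J$, arrange that $F_a(0)=\xi(a)$. Such an $F_a$ is unique modulo the ideal above. Hence $a\mapsto\kappa(F_a)$ is a homomorphism, and it lifts $\theta_1$. ∎

## 5. Proof of Theorem B

The first lemma is the rotation of Step 1 in another setting.

**Lemma 4.** *Let $\varphi,\theta$ be extensions of $A=A_1*_DA_2$ with $\varphi|_{A_j}\prec\theta|_{A_j}$ for $j=1,2$. Then $\varphi\prec\theta_1$ for some extension $\theta_1$ strongly homotopic to $\theta\oplus\theta$.*

*Proof.* Put $\theta_0=\theta\oplus\theta$. Using one summand for each $j$, choose isometries $v_1,v_2\in Q$ with orthogonal ranges such that $\theta_0(a)v_j=v_j\varphi(a)$ for $a\in A_j$. The projection $p=\frac12(v_1-v_2)(v_1-v_2)^*$ commutes with $\theta_0(D)$. So, with $R_s=\exp(\pi isp)$, the formulas
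$$\theta_s=\theta_0\ \text{ on }A_1,\qquad\theta_s=R_s\theta_0R_s^*\ \text{ on }A_2$$
define a strong homotopy. The symmetry $R_1=1-2p$ interchanges $v_1$ and $v_2$. Hence $\theta_1(a)v_1=v_1\varphi(a)$ holds on $A_1$ and on $A_2$, and therefore on $A$. ∎

The second lemma replaces the Lin–Dadarlat–Eilers argument by an Eilenberg swindle.

**Lemma 5.** *Let $D$ be separable, and let $\beta:D\to M$ be a homomorphism such that $\chi\prec q\beta$ for every extension $\chi$ of $D$. For every homomorphism $\xi:D\to\mathcal A$ there are isometries $U_1,U_2\in\mathcal A$ with orthogonal ranges such that*
$$\beta=U_1\xi U_1^*+U_2\beta U_2^* .$$

*Proof.* Call $\xi$ *slow* if, for each $d\in D$,
$$\sup_{0\le r\le1}\|\xi_{t+r}(d)-\xi_t(d)\|\to0\quad\text{as }t\to\infty.$$
Reparametrizations of $[0,\infty)$ induce automorphisms of $\mathcal A$ that fix $M$, and one of them makes $\xi$ slow. Indeed, take a dense sequence $(d_k)$ in $D$. Divide $[n,n+1]$ into finitely many intervals on which each $\xi_t(d_k)$ with $k\le n$ varies by less than $2^{-n}$, and stretch each interval to length one. So we may assume that $\xi$ is slow.

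*The infinite repeat.* Choose isometries $S_0,S_1,\ldots\in M$ with $\sum S_nS_n^*=1$ strictly, and put
$$\eta_t(d)=\sum_{n\ge0}S_n\,\xi_{t+n}(d)\,S_n^* .$$
Slowness implies that $\eta_t(d)$ is norm-continuous in $t$ and constant modulo $B$. The operation $f\mapsto\sum S_nf(\cdot+n)S_n^*$ preserves $C_0([0,\infty),B)$. Hence $\eta:D\to\mathcal A$ is a homomorphism, and it is again slow.

The shift $Z=\sum S_{n+1}S_n^*$ is an isometry with $\eta_tZ=Z\eta_{t+1}$. Since $\eta$ is slow, in $\mathcal A$ we have
$$\eta S_0=S_0\xi,\qquad\eta Z=Z\eta,\qquad S_0S_0^*+ZZ^*=1.\tag{8}$$

*Every slow $\xi$ satisfies $\xi\prec\beta$ in $\mathcal A$.* Since $q\eta\prec q\beta$, there is $T\in M$ with
$$T^*T-1\in B,\qquad\beta(d)T-T\eta_0(d)\in B\quad(d\in D).$$
Define an isometry $S\in\mathcal M$ by
$$S(n+r)=\sqrt{1-r}\,S_{n+1}+\sqrt r\,S_{n+2}\qquad(n=0,1,\ldots;\ 0\le r\le1).$$
In $\mathcal M$ we have $S_0^*S=0$, and $bS=0$ for every constant $b\in B$. Slowness gives $\eta_0(d)S=S\xi(d)$. Therefore $V=TS$ and $V_0=TS_0$ satisfy
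$$V^*V=1,\qquad V_0^*V=0,\qquad\beta(d)V=V\xi(d),$$
while $V_0^*V_0-1$ and $\beta(d)V_0-V_0\xi(d)$ lie in $\mathcal J$.

Take $u$ from Lemma 2 for the C\*-algebra generated by $1,V,V_0,\xi(D),\beta(D)$, and put
$$W=Vu^{1/2}+V_0(1-u)^{1/2}.$$
Then $W-V_0\in\mathcal J$, so $W\in\mathcal A$. The factor $(1-u)^{1/2}$ annihilates the two error terms. Hence $W^*W=1$ and $\beta(d)W=W\xi(d)$, as claimed.

*Conclusion.* Apply this claim to the slow homomorphism $\eta$. We obtain an isometry $W\in\mathcal A$ with $\beta W=W\eta$. Put
$$U_1=WS_0,\qquad U_2=WZW^*+1-WW^* .$$
By (8), these are isometries with $U_1U_1^*+U_2U_2^*=1$, $\beta U_1=U_1\xi$ and $\beta U_2=U_2\beta$. ∎

**Proof of Theorem B.** Every extension $\chi$ of $D$ is a summand of a split extension, and $\beta|_D$ is absorbing. Hence $\chi\prec q\beta|_D$, and Lemma 5 applies to $\beta|_D$.

Let $\varphi$ be an extension of $A$ whose restrictions are semi-invertible. Then $\varphi|_{A_j}\prec q\xi^j$ for some homomorphisms $\xi^j:A_j\to\mathcal A$. Lemma 5, applied to $\xi^j|_D$, gives isometries $U_{j1},U_{j2}$ such that the homomorphism
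$$\Xi^j=U_{j1}\,\xi^j\,U_{j1}^*+U_{j2}\,\beta|_{A_j}\,U_{j2}^*:A_j\to\mathcal A$$
equals $\beta$ on $D$. So $\Xi^1$ and $\Xi^2$ define a homomorphism $\Xi:A\to\mathcal A$, and $\varphi|_{A_j}\prec q\Xi|_{A_j}$ for $j=1,2$.

By Lemma 4, $\varphi\prec\theta_1$ for some $\theta_1$ strongly homotopic to $q\Xi\oplus q\Xi$. By Lemma 3, $\theta_1$ is asymptotically split. By Lemma 1, $\varphi$ is semi-invertible. ∎

## 6. Two further consequences

**Strong homotopy invertibility.** Suppose that $\operatorname{Ext}(A_1,B)$ and $\operatorname{Ext}(A_2,B)$ are groups, and that $\alpha:A_1*_DA_2\to M$ is absorbing on $A_1$ and on $A_2$. Every extension $\varphi$ then satisfies $\varphi|_{A_j}\prec q\alpha|_{A_j}$. By Lemmas 4 and 1, $\varphi$ is strongly homotopy invertible. This recovers [MT, Theorem 3.1], which was proved there using relative K-homology. Its hypothesis that $\alpha|_D$ be absorbing is not needed.

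**Doubles.** Suppose that all extensions of a separable C\*-algebra $A_1$ are semi-invertible, and let $D\subseteq A_1$ be any C\*-subalgebra. Then all extensions of the double $A_1*_DA_1$ are semi-invertible. In the proof of Theorem B, omit Lemma 5 and let $\Xi$ be the folding map $A_1*_DA_1\to A_1$ followed by $\xi^1\oplus\xi^2$. This parallels Shulman's theorem that doubles of separable MF algebras are MF [S2].
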